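\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Sph}{\mathbf S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\sm}{\wedge}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title[Criteria for Eilenberg--Moore convergence]{Criteria for convergence of the Eilenberg--Moore spectral sequence in Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At every prime, we determine all base spaces over which the Eilenberg--Moore spectral sequence in mod $p$ $K$-theory converges, and all finite Postnikov systems over which it converges in the $n$th Morava $K$-theory. In both cases the condition is that the augmentation ideal of $K(n)_*\Omega B$ be nilpotent, and the convergence is then uniform in the total spaces.
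\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $n\geq1$, and write $K=K(n)$. A diagram of spaces $E_1\to B\leftarrow E_2$ with homotopy pullback $F$ has an Eilenberg--Moore spectral sequence (EMSS)
\[
E^2_{**}=\Cotor^{K_*B}_{**}(K_*E_1,K_*E_2)\Longrightarrow K_*F,
\]
which need not converge. Bauer \cite{Bau} introduced Ind-convergence, a notion of convergence for the system of all finite subcomplexes of $E_1$ and $E_2$. He established it when $p$ is odd, $\pi_*B$ is a finite $p$-group, and $\pi_{n+1}B=0$.

We replace these hypotheses by necessary and sufficient ones and strengthen the conclusion. Call $B$ \emph{uniformly convergent} if there is one integer $N$ such that the EMSS converges with bound $N$ for all $E_1$ and $E_2$. This is defined in Section~\ref{setup}. It implies that $E^{N+1}=E^\infty$, that this page vanishes in filtrations $\geq N$, and that it is the associated graded of a finite filtration of $K_*F$.

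Let $\tilde B$ be the universal cover of $B$, and put $\hat\pi_j=\pi_j(\tilde B^\wedge_p)$.

\begin{thm}\label{main}
Let $p$ be any prime and $B$ a connected space. Assume that $n=1$ or that $B$ has only finitely many nonzero homotopy groups. The following are equivalent:
\begin{itemize}
\item[(a)] $B$ is Ind-convergent;
\item[(b)] $B$ is uniformly convergent;
\item[(c)] the augmentation ideal of $K_*\Omega B$ is nilpotent.
\end{itemize}
If $B$ has only finitely many nonzero homotopy groups, they are equivalent to
\begin{itemize}
\item[(d)] $\pi_1B$ is a finite $p$-group, $\hat\pi_j$ is finitely generated over $\Z_p$ for $2\leq j\leq n+1$, $\hat\pi_{n+1}$ is torsion-free, and $\Hom(\hat\pi_j,\Z_p)=0$ for $3\leq j\leq n+2$.
\end{itemize}
If $n=1$, they are equivalent to
\begin{itemize}
\item[(e)] $\pi_1B$ is a finite $p$-group and $K_*\Omega\tilde B$ is an exterior algebra on finitely many generators of odd degree.
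\end{itemize}
If $n=1$, they imply, and for odd $p$ are equivalent to,
\begin{itemize}
\item[(f)] $K_*\Omega B$ is finite-dimensional, $\pi_1B$ is a $p$-group, and $\hat\pi_2$ is torsion-free.
\end{itemize}
\end{thm}

For finitely generated homotopy groups, (d) says that $\pi_1$ is a finite $p$-group, that $\pi_3,\dots,\pi_{n+2}$ are finite, and that $\pi_{n+1}$ has no $p$-torsion. For $n=1$ the theorem makes no assumption on $B$ beyond connectedness.

In ordinary homology, Dwyer \cite{Dwy} showed that convergence amounts to nilpotence of the action of $\pi_1B$ on the homology of the fiber. Condition (c) is the counterpart in which all of $K_*\Omega B$ takes the place of the group ring. In periodic theories, sufficient conditions were given by Hodgkin \cite{Hod2}, Tamaki \cite{Tam}, Jeanneret and Osse \cite{JO}, who treat bases whose loop space has exterior $K$-theory, and Carter \cite{Car}. Hopkins and Lurie \cite[\S5.4]{HL} reproved Bauer's theorem, at all primes, as a statement about local systems. Barthel, Carmeli, Schlank and Yanovski \cite{BCSY} extended this to the telescopic setting, for $\pi$-finite spaces with $\pi_1$ a $p$-group and $\pi_{n+1}$ of order prime to $p$. We use their theorem as an input. By Theorem~\ref{main}, its hypotheses are necessary for convergence over each individual $\pi$-finite space. When $\Omega B$ is a finite complex, Mathew, Naumann and Noel \cite[\S7]{MNN} relate the EMSS to unipotence of local systems, and we adopt their use of Adams towers.

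The proof has four steps. The first holds for all bases and all heights.

\begin{thm}\label{total}
For a connected space $B$, the following are equivalent:
\begin{enumerate}
\item $B$ is Ind-convergent;
\item the EMSS of $*\to B\leftarrow E$ converges strongly for every $E$;
\item for some $N$, the $N$th term of the Eilenberg--Moore filtration of $K_*\Omega B$ is zero;
\item for some $N$, the EMSS of $*\to B\leftarrow E$ converges with bound $N$ for every $E$.
\end{enumerate}
The same integers $N$ work in (3) and (4). If the conditions hold, then $K_*\Omega B$ is finite-dimensional and the $N$th power of its augmentation ideal is zero.
\end{thm}

\begin{thm}\label{exterior}
Suppose that $B$ satisfies (e), for any $n$, and that the K\"unneth isomorphism for $K_*(\Omega\tilde B\times\Omega\tilde B)$ is multiplicative, as it always is for odd $p$. Then $B$ is uniformly convergent.
\end{thm}

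\begin{thm}\label{postnikov}
If $B$ is connected and has only finitely many nonzero homotopy groups, then (c) implies (d), and (d) implies (b).
\end{thm}

The last step is what allows arbitrary bases at height one.

\begin{thm}\label{hspace}
Let $G$ be a connected, $p$-complete, homotopy associative H-space with $K(1)_*G$ finite-dimensional. Assume that
\begin{itemize}
\item[(i)] the augmentation ideal of $K(1)_*G$ is nilpotent, or
\item[(ii)] $p$ is odd and $\pi_1G$ is torsion-free.
\end{itemize}
Then $K(1)_*G$ is an exterior algebra on primitive generators of odd degree, and both $KU^*(G;\Z_p)$ and $\pi_1G$ are torsion-free.
\end{thm}

For compact Lie groups, case (ii) is Hodgkin's theorem \cite{Hod1}, and for finite H-spaces it is due to Lin \cite{Lin}. Here the ordinary homology of $G$ is unrestricted, and the proof takes place within $K$-theory.

\begin{proof}[Proof of Theorem~\ref{main}]
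Theorem~\ref{total} gives (b)$\Rightarrow$(a)$\Rightarrow$(c). For finite Postnikov systems, Theorem~\ref{postnikov} closes the circle.

Let $n=1$ and $G=\Omega(\tilde B^\wedge_p)$. Then $K_*G=K_*\Omega\tilde B$ is a subalgebra of $K_*\Omega B$, and $K_*[\pi_1B]$ is a quotient. Under (c), both have nilpotent augmentation ideal and are finite-dimensional, by Lemma~\ref{finite}. Thus $\pi_1B$ is a finite $p$-group, and Theorem~\ref{hspace}(i) gives (e) and (f).

Under (e), Theorem~\ref{hspace}(i) shows that the Bockstein vanishes on $K_*G$. The K\"unneth isomorphism is then multiplicative even for $p=2$, by \eqref{twist}, so Theorem~\ref{exterior} gives (b). For odd $p$, (f) implies (e) by Theorem~\ref{hspace}(ii).
\end{proof}

Two questions are not settled here: whether (c) implies (a) for arbitrary $B$ when $n\geq2$, and whether (f) is sufficient when $p=2$.

Section~\ref{setup} describes the EMSS in terms of local systems. The four steps are carried out in Sections~\ref{totalsection}--\ref{hsection}.

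\section{The Eilenberg--Moore spectral sequence and local systems}\label{setup}

We fix an $A_\infty$ structure on $K$ refining a standard multiplication, and write $K[X]=K\sm\Sigma^\infty_+X$. A local system on $B$ is a functor from $B$ to the $\infty$-category of spectra. Pullback $f^*$ along a map of spaces has a left adjoint $f_!$ and a right adjoint $f_*$. The functor $f_!$ satisfies base change and the projection formula. Bases are connected. We write $x\colon *\to B$ for the base point and $q\colon B\to *$ for the projection.

\subsection{The length of a local system}

Let $T=q^*q_!$, and let $\epsilon\colon J\to\mathrm{id}$ be the fiber of the unit $\mathrm{id}\to T$. Both $T$ and $J$ preserve colimits and commute with smashing with a spectrum.

\begin{defn}
The \emph{length} $\ell(M)$ of a local system is the least $N$ for which $\epsilon^N\colon J^NM\to M$ is null, or $\infty$ if there is none. The space $B$ is \emph{bounded} if there is an $N$ with $\ell(K\sm M)\leq N$ for all $M$.
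\end{defn}

\begin{lemma}\label{length}
\begin{enumerate}
\item Constant systems have length at most $1$. Length is invariant under suspension, does not increase under retracts, and is subadditive in cofiber sequences.
\item An exact functor between categories of local systems which preserves constant systems does not increase length.
\item If $\Psi$ is exact and $\ell(\Psi(K\sm V))\leq b$ for all constant $V$, then $\ell(\Psi(K\sm M))\leq b\,\ell(K\sm M)$ for all $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For constant $V$ the map $V\to TV$ is split injective. Let $M'\to M\to M''$ be a cofiber sequence with $\ell(M')=a$ and $\ell(M'')=b$. Then $\epsilon^b$ lifts to $g\colon J^bM\to M'$, and $g\circ\epsilon^a=\epsilon^a\circ J^ag$ is null. The rest of (1) is immediate.

If $\ell(M)\leq N$, then $M$ is a retract of $M/J^NM$. This has a filtration with the constant layers $TJ^kM$, $0\leq k<N$. For $K\sm M$ these layers are $K\sm TJ^kM$. Now (2) and (3) follow from (1).
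\end{proof}

\subsection{Forms of convergence}

Let $C^\bullet=E_1\times B^\bullet\times E_2$ be the cobar construction. The EMSS belongs to the tower $\Tot^sK[C^\bullet]$. Let $J^s(E_1,E_2)$ be the fiber of $K[F]\to\Tot^{s-1}K[C^\bullet]$, with $\Tot^{-1}=0$. The Eilenberg--Moore filtration $F^s\subset K_*F$ is the image of $\pi_*J^s(E_1,E_2)$. Strong convergence means that this filtration is complete and Hausdorff with associated graded $E^\infty$.

\begin{defn}
The EMSS \emph{converges with bound $N$} if the map
\[
\pi_*J^{s+N}(E_1,E_2)\to\pi_*J^s(E_1,E_2)
\]
is zero for all $s\geq0$.
\end{defn}

In that case, the exact couple of the tower $J^s(E_1,E_2)$ gives $E^{N+1}_s=E^\infty_s=F^s/F^{s+1}$ and $F^N=0$. Moreover, $K_*F\to\{\pi_*\Tot^s\}_s$ is a pro-isomorphism.

The space $B$ is \emph{Ind-convergent} if, for $E_1=E_2=*$, the comparison map
\begin{equation}\label{indpro}
\{K_*Y\}_{Y\subset\Omega B\text{ finite}}\longrightarrow\{\pi_*\Tot^sK[C^\bullet]\}_s
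\end{equation}
is an isomorphism of ind-pro-modules. By \cite[Theorem~1.4]{Bau}, this is equivalent to Ind-convergence for all $E_1$ and $E_2$.

For $E\to B$, let $M_E$ be the local system $b\mapsto K[E_b]$, where $E_b$ is the homotopy fiber.

\begin{lemma}\label{tower}
There is an equivalence of towers $J^s(E_1,E_2)\simeq\colim_{E_2}J^sM_{E_1}$. If $\ell(M_{E_1})\leq N$, the EMSS therefore converges with bound $N$ for every $E_2$. In particular, bounded spaces are uniformly convergent.
\end{lemma}

\begin{proof}
We have $TM_E=M_{E\times B}$, and the unit is induced by the graph of $E\to B$. Thus $K[F]\to K[C^\bullet]$ is obtained from $M_{E_1}\to T^{\bullet+1}M_{E_1}$ by pulling back to $E_2$ and taking the colimit.

The functor $\Tot^{s-1}$ is the limit over the punctured $s$-cube of coface maps \cite[Lemma~1.2.4.17]{HA}. Since this limit is finite, it commutes with the colimit over $E_2$. The full cube is the $s$-fold composite of $\mathrm{id}\to T$, so its total fiber is $J^s$. Restricting to a face identifies the tower maps with $J^s(\epsilon)$; compare \cite[Proposition~2.14]{MNN}. The composite of $N$ tower maps is then $J^s(\epsilon^N)$.
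\end{proof}

\section{Reduction to the path-loop fibration}\label{totalsection}

In this section we prove Theorem~\ref{total}. Let $G$ be a topological group modeling $\Omega B$, let $I\subset K_*G$ be the augmentation ideal, and let $A=x_!K$. The fiber of $A$ is $K[G]$.

The first lemma is a topological form of Sweedler's theorem on integrals \cite{Swe}. Its proof does not need $K$ to be commutative.

\begin{lemma}\label{finite}
If $I$ is nilpotent, then $K_*G$ is finite-dimensional.
\end{lemma}

\begin{proof}
Choose $0\neq t\in K_dG$ with $It=0$. A map from $\Sigma^\infty_+G$ to a $K$-module is determined by the induced map on $K_*G$. Hence the maps $\Sigma^d\Sigma^\infty_+G\to K[G]$ given by $g\mapsto gt$ and $g\mapsto t$ are homotopic. Composing with the diagonal of $G$ shows that $g\mapsto(g,gt)$ and $g\mapsto(g,t)$ are homotopic too. So the shear map $\sigma(g,h)=(g,gh)$ satisfies $\sigma_*(a\times t)=a\times t$ for all $a\in K_*G$.

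Choose a $K$-linear map $\phi\colon K[G]\to\Sigma^dK$ with $\phi(t)=1$. Put $\rho(g,h)=(h,h^{-1}g)$ and
\[
u(a)=(\phi\sm1)_*\rho_*(a\times t)\in K_*G.
\]
This is induced by a self-map of $K[G]$ which is $K$-linear and equivariant for right translation. It is thus an endomorphism of a free $K[G^{\mathrm{op}}]$-module of rank one. The element $u(1)$ has augmentation $1$, and $K_*G^{\mathrm{op}}\cong K_*G$ has nilpotent augmentation ideal. Hence $u$ is bijective.

On the other hand, we may replace $\rho$ by $\rho\sigma$ in the formula, and $\rho\sigma(g,h)=(gh,h^{-1})$. If $t$ comes from a finite complex $Y\to G$, the image of $u$ therefore lies in the image of $K_*Y$ under inversion.
\end{proof}

The next lemma is a weak form of the self-duality of stably dualizable groups \cite{Rog}.

\begin{lemma}\label{injective}
If $K_*G$ is finite-dimensional, a map of local systems $M\to A$ which is null on the fiber at $x$ is null.
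\end{lemma}

\begin{proof}
For any local system $S$, consider the projection map
\[
x_*K\sm S\to x_*(K\sm x^*S).
\]
On the fiber it is the assembly map $F(G_+,K)\sm S_x\to F(G_+,K\sm S_x)$. This is an equivalence, since $K[G]$ is a finite $K$-module and so the target preserves colimits in $S_x$.

Take $S=x_!\Sph$. The source is then $x_!F(G_+,K)$, which has $A$ as a retract. So $A$ is a retract of a system $x_*V$, and maps into $x_*V$ are detected on the fiber by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
Assume (3). By Lemma~\ref{tower}, the map $A\to A/J^NA$ is injective on the homotopy of the fiber. Its target is filtered by $N$ constant systems of $K$-modules, on whose homotopy $I$ acts trivially. Hence $I^N=0$, and $K_*G$ is finite-dimensional by Lemma~\ref{finite}. On the fiber, $J^NA\to A$ is a map of $K$-modules which is zero on homotopy, hence null. Lemma~\ref{injective} gives $\ell(A)\leq N$, and Lemma~\ref{tower} gives (4).

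Clearly (4) implies (2) and (3). It also implies (1): since $K_*G$ is finite-dimensional, both sides of \eqref{indpro} are isomorphic to the constant object $K_*G$.

Assume (1). The inverse of \eqref{indpro} is represented by a map $\pi_*\Tot^s\to K_*Y$ for some $s$ and $Y$. The composite $K_*G\to\pi_*\Tot^s\to K_*Y\to K_*G$ is the identity on classes coming from any finite subcomplex, hence on all classes. This gives (3).

Finally assume (2), and let $E$ be a countably infinite discrete set over $x$. Then $K_*F=\bigoplus_{i\geq0}K_*G$, with the direct sum filtration. If (3) fails, periodicity lets us choose nonzero elements $a_i\in F^iK_*G$, all of the same degree. The sequence $(a_i)$ defines an element of the completion of $K_*F$. By completeness it comes from a finitely supported sequence. Thus $a_i\in\bigcap_sF^s=0$ for large $i$, a contradiction.
\end{proof}

\section{Transitivity of uniform convergence}

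We now construct bounded spaces, starting from the following known result.

\begin{thm}[{\cite[\S5.4]{HL}, \cite[Theorem~B]{BCSY}}]\label{affine}
Let $P$ be a connected $\pi$-finite space such that $\pi_1P$ is a $p$-group and $\pi_{n+1}P$ has order prime to $p$. Then global sections is an equivalence from local systems of $K$-modules on $P$ to modules over $F(P_+,K)$.
\end{thm}

For such $P$, the constant system $K$ and the system $x_!K$ are both compact generators. Each therefore lies in the thick subcategory generated by the other. In particular $\ell(x_!K)<\infty$.

\begin{prop}\label{transitive}
A connected space $B$ is bounded in each of the following situations.
\begin{enumerate}
\item There is a map $f\colon B\to B'$ to a bounded space such that $\Omega f$ is a $K$-equivalence.
\item There is a fibration $Z\xrightarrow{i}B\xrightarrow{f}P$ with $Z$ bounded and $P$ as in Theorem~\ref{affine}.
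\item There is a principal fibration $f\colon B\to B'$ with $B'$ bounded and fiber $K(\Z/p,j)$, where $1\leq j\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a local system on $B$. We use Lemma~\ref{length} throughout.

(1) The unit $K\sm M\to f^*(K\sm f_!M)$ is an equivalence. Indeed, both sides preserve colimits, and on the generator $M=x_!\Sph$ its fiber is $K[\Omega f]$. Pullback does not increase length.

(2) The exact functor $X\mapsto f^*X\sm M$ takes $K$ to $K\sm M$ and $x_!K$ to $i_!(K\sm i^*M)$. Since $K$ lies in the thick subcategory generated by $x_!K$, there is a number $a$, independent of $M$, with
\[
\ell(K\sm M)\leq a\,\ell\bigl(i_!(K\sm i^*M)\bigr).
\]
For constant $V$, the system $i_!(K\sm V)=f^*(x_!K)\sm V$ has length at most $\ell(x_!K)$. The right hand side is thus at most $a\,\ell(x_!K)\,\ell(K\sm i^*M)$, which is bounded.

(3) Let $p_1,p_2$ be the projections of $B\times_{B'}B$, and let $\delta\colon B\times_{B'}B\to K(\Z/p,j)$ be the difference map. Its fiber is the diagonal. The exact functor
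\[
\Psi(X)=p_{2!}(\delta^*X\sm p_1^*M)
\]
takes $x_!K$ to $K\sm M$. It takes a constant system $K\sm V$ to $f^*(K\sm V\sm f_!M)$, whose length is at most the bound $b$ for $B'$. Hence $\ell(K\sm M)\leq b\,\ell(x_!K)$.
\end{proof}

The next result is a uniform version of the case considered in \cite{JO}.

\begin{prop}\label{koszul}
Suppose that $K_*\Omega Z$ is exterior on $r$ generators of odd degree, and that the K\"unneth isomorphism for $\Omega Z\times\Omega Z$ is multiplicative. Then $Z$ is bounded, with bound $r+1$.
\end{prop}

\begin{proof}
Let $\Delta\colon Z\to Z\times Z$ be the diagonal. The functor $X\mapsto p_{2!}(X\sm p_1^*M)$ preserves constant systems and takes $\Delta_!K$ to $K\sm M$. So it suffices to show that $\ell(\Delta_!K)\leq r+1$.

Write $\Lambda=K_*\Omega Z$, with generators $y_i$ and augmentation ideal $I$. The homotopy of the fiber of $\Delta_!K$ is a $\Lambda\otimes\Lambda$-module which is free on one generator over the first factor. This generator is killed by elements $y_i'=1\otimes y_i-h_i\otimes1$, with $h_i$ odd. Hence $\Lambda\otimes\Lambda=\Lambda\otimes\Lambda'$, where $\Lambda'$ is exterior on the $y_i'$ and acts trivially on the module.

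Grade by word length. The Koszul resolution shows that $\Tor_j^\Lambda(K_*,I^k)$ has word length at least $j+k$. Since it embeds in, or is, $\Tor^\Lambda_{j+1}(K_*,\Lambda/I^k)$ for $k\geq1$, it has word length at most $j+k$; for $k=0$ this is clear. By the K\"unneth formula, $\Tor_j^{\Lambda\otimes\Lambda'}(K_*,I^k)$ also has word length $j+k$. Its total degree is therefore congruent to $k$ modulo $2$.

Put $X_0=\Delta_!K$, and suppose that $X_k$ is a local system of $K$-modules whose fiber has homotopy $I^k$. The spectral sequence
\[
\Tor^{\Lambda\otimes\Lambda'}(K_*,I^k)\Longrightarrow\pi_*q_!X_k
\]
collapses by parity. Thus $I^k/I^{k+1}$ injects into $\pi_*q_!X_k$. A $K$-linear retraction gives a map from $X_k$ to a constant system which realizes $I^k\to I^k/I^{k+1}$. Let $X_{k+1}$ be its fiber. Then $X_{r+1}=0$, so $\ell(X_0)\leq r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exterior}]
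Apply Proposition~\ref{koszul} to $\tilde B$, Proposition~\ref{transitive}(2) to $\tilde B\to B\to K(\pi_1B,1)$, and then Lemma~\ref{tower}.
\end{proof}

\section{Finite Postnikov systems}

We use the following consequences of the computation of Ravenel and Wilson \cite{RW}; for $p=2$ see the appendix of \cite{JW}.
\begin{itemize}
\item $K(\gamma,j)$ is $K$-acyclic if $j\geq n+2$, or if $j=n+1$ and $\gamma$ is torsion.
\item $K_*K(\Z/p^k,j)$ has dimension greater than one for $1\leq j\leq n$. For $j=n$ its augmentation ideal is not nilpotent.
\item $K_*K(\Z_p,j)=K_*K(\Z,j)$ is infinite-dimensional for $2\leq j\leq n+1$.
\end{itemize}
The $k$-invariants are dealt with by a theorem of Hopkins, Ravenel and Wilson.

\begin{thm}[\cite{HRW}]\label{hrw}
Let $X$ be simply connected, with finitely many nonzero homotopy groups, each finitely generated over $\Z_{(p)}$. Then $K_*\Omega X$ has a natural finite filtration by normal sub-Hopf algebras whose successive quotients are $K_*K(\pi_{j+1}X,j)$, $j\geq1$.
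\end{thm}

Any simply connected, $p$-local, $m$-truncated space is a filtered homotopy colimit of such spaces. To see this, choose a CW model with trivial $1$-skeleton, and localize and truncate its finite subcomplexes. By naturality, $K_*K(\pi_{j+1}X,j)$ is therefore a quotient of a subalgebra of $K_*\Omega X$ without any finite generation hypothesis.

\begin{proof}[Proof of Theorem~\ref{postnikov}]
Assume (c). By Lemma~\ref{finite}, $K_*\Omega B$ is finite-dimensional. Its quotient $K_*[\pi_1B]$ has nilpotent augmentation ideal, so $\pi_1B$ is a finite $p$-group. By the preceding remark for $X=\tilde B^\wedge_p$, each $K_*K(\hat\pi_{j+1},j)$ is finite-dimensional with nilpotent augmentation ideal.

A nonzero derived $p$-complete abelian group has a summand $\Z/p^k$ or $\Z_p$. Indeed, it is reduced, so it has a finite cyclic summand if it has torsion; otherwise it is the completion of a free module. For $1\leq j\leq n$, every such summand of $\hat\pi_{j+1}$ contributes a tensor factor of dimension at least two. Splitting them off one at a time shows that $\hat\pi_{j+1}$ is finitely generated over $\Z_p$.

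Nilpotence excludes a finite cyclic summand of $\hat\pi_{n+1}$. Finiteness excludes a summand $\Z_p$ of $\hat\pi_j$ for $3\leq j\leq n+2$, and a nonzero map $\hat\pi_j\to\Z_p$ would produce one. This proves (d).

Assume (d). Let $B'$ be the fiberwise $p$-completion of $B$ over $K(\pi_1B,1)$. Then $\Omega B\to\Omega B'$ is a $K$-equivalence. The quotient of $\hat\pi_{n+2}$ by its torsion is $p$-divisible, since otherwise its completion would give a nonzero map to $\Z_p$. Thus $K(\hat\pi_{n+2},n+1)$ is $K$-acyclic, and $\Omega B'\to\Omega P_{n+1}B'$ is a $K$-equivalence. By Proposition~\ref{transitive}(1), it suffices to show that $P_{n+1}B'$ is bounded.

Write $\hat\pi_2=\Z_p^r\oplus\gamma$ with $\gamma$ finite; if $n=1$, then $\gamma=0$. The loop space of $K(\Z_p^r,2)$ is $K$-equivalent to a torus, whose homology is exterior on spherical classes. So Proposition~\ref{koszul} applies to $K(\Z_p^r,2)$ at every prime. Then $K(\hat\pi_2,2)$ is bounded by Proposition~\ref{transitive}(3), and $P_2B'$ is bounded by Proposition~\ref{transitive}(2).

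This finishes the proof if $n=1$. If $n\geq2$, then $\hat\pi_{n+1}=0$, and $\hat\pi_3,\dots,\hat\pi_n$ are finite $p$-groups on which the $p$-group $\pi_1B$ acts nilpotently. Hence $P_{n+1}B'\to P_2B'$ is a finite composite of principal $K(\Z/p,j)$-fibrations with $j\leq n$. Apply Proposition~\ref{transitive}(3) again.
\end{proof}

\section{The mod $p$ $K$-theory of H-spaces}\label{hsection}

We prove Theorem~\ref{hspace} by showing that the homology of $G$ has no primitives of even degree. A Bockstein argument shows that such a primitive would detect an integral class. The power operation $\theta$ then shows that it cannot.

Let $R=KU^\wedge_p$. We work with $p$-complete $R$-modules and their completed tensor product, grade modulo $2$, and write $\bar\pi_*V=\pi_*(V/p)$. A module with finite $\bar\pi_*$ is a finite sum of modules $R$, $\Sigma^{-1}R$, $R/p^r$ and $\Sigma^{-1}R/p^r$.

The functor $\bar\pi_*$ and the pages of its Bockstein spectral sequence have K\"unneth isomorphisms, for which the differentials $\beta$ are derivations \cite{AT}. These isomorphisms are symmetric, except on the first page at $p=2$. There the symmetry is
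\begin{equation}\label{twist}
v\otimes w\longmapsto w\otimes v+\beta w\otimes\beta v.
\end{equation}
In that case $uv+vu=\beta u\,\beta v$ in the cohomology of a space, so cycles are still central.

Let $G$ be a connected homotopy associative H-space with $K(1)_*G$ finite-dimensional. Let $C_r$ be the Bockstein spectral sequence starting with $C_1=KU^*(G;\Z/p)$, and let $H_r$ be the dual of $C_r$. These are finite-dimensional differential Hopf algebras, and $\beta=0$ for large $r$. Up to passing to the opposite ring, $H_1$ is $K(1)_*G$ with $v_1$ set equal to $1$.

We write $\m\subset C_r$ and $I\subset H_r$ for the augmentation ideals. The ideal $\m$ is nilpotent, because $C_1$ embeds in the cohomology of a finite connected complex. An element of $H_r$ is primitive if it kills $1$ and $\m^2$. It is a boundary if and only if it kills all cycles. A class in $C_1$ is \emph{integral} if it comes from $KU^*(G;\Z_p)$.

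\subsection{Extended powers}

Let $D_iV=(V^{\otimes i})_{h\Sigma_i}$, completed at $p$. We recall the following facts from \cite[Chapter~IX]{BMMS}; see also \cite{Bou}. The module $\pi_*D_pR$ is free on two even classes $\iota^p$ and $\theta\iota$. The module $\pi_*D_p\Sigma^{\pm1}R$ is free and odd. On the $K$-theory of a space, the resulting operation satisfies $\psi^px=x^p+p\theta x$. In general,
\begin{align*}
\theta(x+y)&=\theta x+\theta y-\sum_{0<i<p}\tfrac1p\tbinom pi x^iy^{p-i},\\
\theta(xy)&=x^p\,\theta y+\theta x\,y^p+p\,\theta x\,\theta y.
\end{align*}

\begin{lemma}\label{powers}
Let $W=\Sigma^{-1}R/p^r$.
\begin{enumerate}
\item The projection $W\to R$ induces an injection $\bar\pi_0D_pW\to\bar\pi_0D_pR$.
\item Every element of $\bar\pi_1D_pW$ is the reduction of a torsion class.
\item Let $p=2$ and let $y\in C_1$ be odd. Then $y^2$ is integral. If $\beta y=0$, then $y^2$ is the square of an even element of $\m$.
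\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $D_pW\to D_pR$ has a filtration with layers $D_i\Sigma^{-1}R\otimes D_{p-i}R$, for $1\leq i\leq p$. These vanish for $1<i<p$, and they are free and odd for $i=1$ and $i=p$. This proves (1), and shows that $\pi_0D_pW$ is torsion-free.

Multiplication by $p^r$ on $W$ is null, hence so is $D_p(p^r)$. The latter is multiplication by the class of the representation $(\mathbf C^{p^r})^{\otimes p}$ in $R^0B\Sigma_p$. Its character values are powers of $p$, so this class is a unit after inverting $p$. Thus $\pi_*D_pW$ is torsion. It follows that $\pi_0D_pW=0$, which gives (2).

In (3), the class $y$ comes from $R/2$ under a map whose restriction to the bottom cell is the integral Bockstein $z$ of $y$. The cofiber of $D_2R\to D_2(R/2)$ is free and odd, by the same filtration. Hence $y^2$ is a linear combination of the reductions of $z^2$ and $\theta z$. If $\beta y=0$, then $z=2z'$, so $z^2\equiv0$ and $\theta z\equiv z'^2$ modulo $2$.
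\end{proof}

\subsection{The Bockstein spectral sequence}

The argument here adapts Browder's method of infinite implications \cite{Bro}. Every even $x\in C_r$ comes from $W$, and so does $\beta x$. By Lemma~\ref{powers}(2), the element $x^{p-1}\beta x$ is represented by the reduction of a torsion class. Thus
\[
\gamma(x)=[x^{p-1}\beta x]\in C_{r+1}
\]
is defined, and it is a permanent cycle which becomes zero on some page.

\begin{lemma}\label{implication}
Let $a\in H_r$ be an even primitive boundary, and let $x,x'\in\m$ be even. Suppose that $x^{p-1}\beta x=\beta x'+e$, where $e$ is a sum of products of two cycles in $\m$. Then $a^p$ is an even primitive boundary, and $a^p(x')=-a(x)$.
\end{lemma}

\begin{proof}
Since $a$ is a cycle, the extra term in \eqref{twist} plays no role. Thus $a^p$ is a primitive boundary, and $D=(1\otimes a)\Delta$ is a derivation of $C_r$ commuting with $\beta$. Since $a$ is a boundary, $D$ takes cycles to boundaries.

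By the Leibniz rule, $D^{p-1}e$ is a sum of products of a boundary with a cycle in $\m$. So $D^{p-1}e=\beta f$, with $f$ in the ideal generated by the cycles in $\m$. The functional $a$ kills this ideal, because it is primitive and kills cycles.

Also $D(x^{p-1}\beta x)=\beta(x^{p-1}Dx)$. Applying $D^{p-1}$ to the hypothesis therefore shows that
\[
D^{p-2}(x^{p-1}Dx)-D^{p-1}x'-f
\]
is a cycle. Now evaluate $a$ on it. We find that $a^p(x')$ is the augmentation of $D^{p-1}(x^{p-1}Dx)$, which is $(p-1)!\,a(x)^p=-a(x)$.
\end{proof}

\begin{lemma}\label{cartier}
Let $p$ be odd. If $\gamma(x)$ is decomposable for all even $x\in C_r$, then $\gamma=0$.
\end{lemma}

\begin{proof}
The operation $\gamma$ is natural for commutative differential algebras. It is additive, because the cross terms of $\gamma(x+y)$ form the boundary of $\sum\frac1p\binom pix^iy^{p-i}$. It vanishes on a product of two odd elements. Hence, summing over the terms $x'\otimes x''$ of $\Delta x$ with both factors even,
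\[
\Delta\gamma(x)=\sum\bigl([x'^p]\otimes\gamma(x'')+\gamma(x')\otimes[x''^p]\bigr).
\]
So $u=\gamma(x)$ is killed by the odd derivation $(1\otimes w)\Delta$, for every odd primitive $w\in H_{r+1}$.

Let $y_1,\dots,y_k$ represent a basis of the odd indecomposables of $C_{r+1}$. By Nakayama's lemma, the ideal $\mathfrak a=(y_1,\dots,y_k)$ contains all odd elements. The derivations belonging to the dual primitives have values on the $y_i$ which form the identity matrix modulo $\m$. Taking linear combinations, we obtain odd derivations $\partial_j$ with $\partial_jy_i=\delta_{ij}$ and $\partial_ju=0$.

Suppose that $u\in\mathfrak a^m$ with $m\geq1$, and write $u=\sum_{|S|=m}c_Sy_S$ in terms of square-free monomials. Then $0=\partial_Su\equiv\pm c_S$ modulo $\mathfrak a$. Thus $u\in\mathfrak a^{m+1}$, and by induction $u=0$.
\end{proof}

\begin{prop}\label{bockstein}
Assume that $p$ is odd or that $I\subset H_1$ is nilpotent.
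\begin{enumerate}
\item No $H_r$ contains a nonzero even primitive boundary.
\item All odd primitives are permanent cycles.
\item An even primitive of $H_1$ which kills all integral classes is zero.
\end{enumerate}
\end{prop}

\begin{proof}
The differential of a primitive is primitive. So (1) for all pages after the $r$th implies (2) for $H_{r+1}$.

We prove (1) by downward induction on $r$, starting where the differentials vanish. By induction, an odd primitive of $H_{r+1}$ is a permanent cycle. It must therefore vanish on $\gamma(x)$, which eventually becomes zero. Hence every $\gamma(x)$ is decomposable.

Suppose that $a\in H_r$ is a nonzero even primitive boundary, and choose an even $x_0\in\m$ with $a(x_0)=1$. We can choose even $x_k\in\m$ successively such that
\[
x_k^{p-1}\beta x_k=\beta x_{k+1}+e_k,
\]
with $e_k$ as in Lemma~\ref{implication}. That lemma gives $a^{p^k}(x_k)=\pm1$ for all $k$. This is impossible if $I$ is nilpotent.

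If $p$ is odd, Lemma~\ref{cartier} allows us to take $e_k=0$. Then $\beta x_k\in\m^k$, so $x_k$ is a cycle for large $k$. The boundary $a^{p^k}$ kills it, which is again a contradiction.

For (3), suppose that $a\neq0$ is an even primitive killing all integral classes. Let $r$ be maximal such that $a$ is nonzero on the classes surviving to $C_r$. All Bockstein boundaries are integral, so $a$ defines a nonzero primitive in $H_r$. It kills the cycles by the choice of $r$, contradicting (1).
\end{proof}

\subsection{The operation $\theta$ and $p$th powers in homology}

At $p=2$ the square of a primitive need not be primitive, so we enlarge the class of elements considered.

\begin{defn}
For odd $p$, an element of $H_1$ is \emph{admissible} if it is even and primitive. For $p=2$, an even element $a\in I\subset H_1$ is \emph{admissible} if there is an odd primitive boundary $c$, possibly zero, with
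\[
a(uv)=c(u)c(v)\qquad(u,v\in\m).
\]
\end{defn}

In the absence of torsion, the next formula is the familiar relation between $\theta$ and the Verschiebung; compare \cite{Bou}. We need it when torsion is present.

\begin{prop}\label{theta}
If $a$ is admissible and $x\in\widetilde{KU}{}^0(G;\Z_p)$, then $a^p(\theta x)=a(x)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{smash}
a^{\otimes p}(\theta z)=0\qquad\text{for all }z\in\widetilde{KU}{}^0(G^{\sm p};\Z_p).
\end{equation}
The functional $a^{\otimes p}$ kills the product of any two such classes $z,z'$. For odd $p$ this is clear. For $p=2$ its value is $(c\otimes c)(z)\,(c\otimes c)(z')$, which vanishes because $c\otimes c$ is a boundary. So the left side of \eqref{smash} is additive in $z$.

Let $V_1=F(G,R)$ be the reduced cochains and $V_2=V_1^{\otimes(p-1)}$. Compose $a$ and $a^{\otimes(p-1)}$ with the structure maps $D_pV_i\to V_i$. This gives even functionals $\lambda_i$ on $\bar\pi_*D_pV_i$ which kill $u^p$ for every $u\in\bar\pi_0V_i$.

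For any modules $U_1,U_2$ and $z\in\pi_0(U_1\otimes U_2)$, let $\Theta(z)$ be the image of $\theta\iota$ under
\[
D_pR\xrightarrow{D_pz}D_p(U_1\otimes U_2)\longrightarrow D_pU_1\otimes D_pU_2.
\]
This is natural in $U_1$ and $U_2$, and the left side of \eqref{smash} is $(\lambda_1\otimes\lambda_2)\Theta(z)$. By additivity we may assume that $z\in\pi_0(U_1\otimes U_2)$, where $U_i$ is an indecomposable summand of $V_i$.

If some $U_i$ is $\Sigma^{-1}R$, then $\bar\pi_0D_pU_i=0$ and we are done. If $U_i=\Sigma^{-1}R/p^r$, then $\lambda_i$ extends to $\bar\pi_0D_pR$ by Lemma~\ref{powers}(1). The extension kills $\iota^p$, because $\bar\pi_0U_i\to\bar\pi_0R$ is onto. By naturality we may then replace $U_i$ by $R$.

Each $U_i$ is now $R$ or $R/p^r$, so $z=z_1\otimes z_2$ with $z_i\in\pi_0U_i$. The product formula gives
\[
\Theta(z)\equiv z_1^p\otimes\theta z_2+\theta z_1\otimes z_2^p\pmod p,
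\]
which $\lambda_1\otimes\lambda_2$ kills. This proves \eqref{smash}.

Write the pullback of $x$ along the multiplication $G^p\to G$ as $\sum x_S$. Here $S$ runs through the nonempty subsets of $\{1,\dots,p\}$, and $x_S$ comes from $G^{\sm S}$. For singletons, $x_S$ is a copy of $x$. Then $a^p(\theta x)$ is the value of $a^{\otimes p}$ on
\[
\sum\theta x_S-\tfrac1p\Bigl(\bigl(\textstyle\sum x_S\bigr)^p-\sum x_S^p\Bigr),
\]
where the second term is read as an integral polynomial.

The first sum contributes nothing, by \eqref{smash} and $a(1)=0$. A product $x_{S_1}\cdots x_{S_p}$ contributes only if every index lies in exactly one $S_j$. For $p=2$, this uses $c(x)=0$. So the $S_j$ are the $p$ singletons, and the total is $-(p-1)!\,a(x)^p=a(x)$.
\end{proof}

\begin{lemma}\label{iterate}
Under the assumption of Proposition~\ref{bockstein}, let $a\in I^j$ be admissible, with $j\geq1$. There is an admissible $a^\sharp\in I^{j+1}$ such that $a^\sharp(\theta x)=a(x)$ for all $x\in\widetilde{KU}{}^0(G;\Z_p)$.
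\end{lemma}

\begin{proof}
For odd $p$, take $a^\sharp=a^p$. Let $p=2$, so that $\Delta a=a\otimes1+1\otimes a+c\otimes c$. The element $c^2$ is an even primitive boundary, hence zero. The element $c'=ac+ca$ is an odd primitive, hence a cycle. By \eqref{twist}, the reduced coproduct of $a^2$ is
\[
\beta a\otimes\beta a+c\otimes c'+c'\otimes c.
\]
Thus $a^\sharp=a^2+cc'$ has reduced coproduct $\beta a\otimes\beta a$. Since $\beta a$ is an odd primitive boundary, $a^\sharp$ is admissible. Finally $cc'$ is a boundary, so it kills $\theta x$, and Proposition~\ref{theta} applies.
\end{proof}

\begin{lemma}\label{contract}
If $G$ is simply connected and $x\in\widetilde{KU}{}^0(G;\Z_p)$, then $\theta^kx$ is zero in $C_1$ for large $k$.
\end{lemma}

\begin{proof}
The group $H^2(G;\Z_p)$ is torsion-free and consists of primitives. A nonzero element would give a grouplike class $L\in KU^0(G;\Z_p)$ whose powers are distinct modulo torsion, as their first Chern classes show. Distinct grouplike elements are linearly independent, while $KU^*(G;\Z_p)\otimes\mathbf Q$ is finite-dimensional. So $H^2(G;\Z_p)=0$.

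It follows that $x=f^*\xi$ for a map $f\colon G\to BSU^\wedge_p$ and a reduced class $\xi$. The image of $f_*$ in $KU_*(BSU;\Z/p)$ is finite, so it is carried by a finite skeleton $Y$. We may assume that the cells of $Y$, apart from the base point, have dimensions $2m\geq4$. It suffices to show that $\theta^k\xi\to0$ $p$-adically on $Y$.

Choose coordinates on the free module $\widetilde{KU}{}^0(Y;\Z_p)$ adapted to the skeletal filtration. Since $\psi^p$ acts by $p^m$ in filtration $2m$, the addition formula gives
\[
(\theta\xi)_m=p^{m-1}\xi_m+P_m(\xi_2,\dots,\xi_{m-1}),
\]
with $P_m$ continuous and $P_m(0)=0$. As $m\geq2$, induction on $m$ shows that $(\theta^k\xi)_m\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{hspace}}

Assume first that (i) holds, or that $p$ is odd and $G$ is simply connected. Let $a$ be admissible. Iterating Lemma~\ref{iterate} gives $a_k\in I^k$ with $a(x)=a_k(\theta^kx)$. For large $k$ the right side vanishes, by (i) or by Lemma~\ref{contract}. Hence
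\begin{equation}\label{kills}
\text{every admissible element kills all integral classes.}
\end{equation}
By Proposition~\ref{bockstein}(3), $H_1$ has no nonzero even primitives. Equivalently, $C_1$ is generated by odd elements.

This last statement holds in all of case (ii). Indeed, $H^1(G;\Z_p)$ is a quotient of $KU^1(G;\Z_p)$, so it is finitely generated. The torsion-free complete group $\pi_1G$ is therefore $\Z_p^r$ for some $r$. Multiplying generating loops gives a mod $p$ equivalence $(S^1)^r\times\tilde G\to G$. The simply connected case applies to $\tilde G$, and the K\"unneth theorem gives the claim.

Let $y_1,\dots,y_k$ be a minimal set of odd generators of $C_1$. The dual primitives are cycles by Proposition~\ref{bockstein}. Their squares and graded commutators are even primitives, hence zero. So they generate an exterior sub-Hopf algebra $\Lambda\subset H_1$ of dimension $2^k$. For odd $p$ we have $\dim C_1\leq2^k$, and thus $\Lambda=H_1$.

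Let $p=2$, and suppose that the annihilator $\n\subset C_1$ of $\Lambda$ is nonzero. This ideal is generated by the squares $y_i^2$ and the commutators $y_iy_j+y_jy_i=\beta y_i\,\beta y_j$. It contains $\beta C_1$, so the commutators lie in $\n'=\m\n+\n\m$. Hence the $y_i^2$ span $\n/\n'$, which is nonzero by Nakayama's lemma.

Choose a nonzero functional $a$ on $\n/\n'$. The function $y\mapsto a(y^2)$ is linear on the span of the $y_i$, so after a change of basis $a(y_i^2)=\delta_{i1}$. Extend $a$ to $C_1/\n'$ by zero on the square-free monomials. Checking on monomials and on $\n$, we find that
\[
a(uv)=c(u)c(v)\qquad(u,v\in\m),
\]
where $c$ is the primitive dual to $y_1$. In particular $c(y)=a(y^2)$ for odd $y$, while $a$ kills squares of even elements of $\m$. By Lemma~\ref{powers}(3), $c$ kills all cycles, so $a$ is admissible. But $y_1^2$ is integral by the same lemma, and this contradicts \eqref{kills}. So $\Lambda=H_1$ for $p=2$ as well.

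Since $H_1$ is generated by permanent cycles, $KU^*(G;\Z_p)$ is torsion-free. It is generated by odd classes, so its reduced elements are nilpotent. Suppose that $\pi_1G$ had torsion. It would have a summand $\Z/p^s$, giving a line bundle $L$ of finite order with nonzero first Chern class in $H^2(G;\Z_p)$. But a unipotent element of finite order in a torsion-free ring equals $1$. Hence $\pi_1G$ is torsion-free. \qed

\end{document}
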